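\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
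\newcommand{\rhobar}{\overline{\rho}}

\title{Rational Galois representations in positive characteristic and a $t$-adic Sturm bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the analogue in characteristic $p$ of Serre's question on rational $\ell$-adic representations. Let $\rho$ be an odd, finitely ramified, two-dimensional representation of the absolute Galois group of $\Q$ over $\F[[t]]$, subject to standard residual hypotheses. We show that $\rho$ has finite image if the trace and determinant of Frobenius at $\ell$ are polynomials in $t$ of degree $o(\sqrt{\ell})$. Similar statements hold for finitely generated algebras and for function fields. They follow from a Sturm bound for $t$-adic eigenforms which is quadratic in the precision.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

An $\ell$-adic Galois representation is called \emph{rational} if the characteristic polynomials of its Frobenius elements have rational coefficients. Serre \cite[Chapter I, \S2.3]{Se} asked whether all such representations come from geometry. In the abelian case this is a problem in transcendence theory, and Henniart \cite{He} solved it with a theorem of Waldschmidt \cite{Wa}: rational semisimple abelian representations arise from algebraic Hecke characters. In dimension two, Khare, Larsen, and Ramakrishna \cite{KLR} constructed infinitely ramified representations with rational Frobenius polynomials at a set of primes of density one. It is therefore natural to require finite ramification.

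The question also makes sense when the coefficients have positive characteristic. Let $\F$ be a finite field of characteristic $p$, and set $\cO:=\F[[t]]$ and $G_\Q:=\operatorname{Gal}(\overline{\Q}/\Q)$. There are many finitely ramified representations $G_\Q\to\GL_2(\cO)$ with infinite image, for example reductions of Hida families modulo $p$. Can the Frobenius polynomials of such a representation have coefficients in $\F[t]$, or in a global function field? If $\Q$ is replaced by a function field, then Drinfeld modules show that this does happen. Over $\Q$ no such source is known, and one expects rationality to force finite image.

For characters the expectation is correct. It follows from the theorem of Mend\`es France and van der Poorten \cite{MP} on $p$-adic powers of algebraic power series, together with the multiplicative independence of primes. In dimension two, Luo \cite[Proposition 3.3]{Lu} recently proved that an odd finitely ramified representation has finite image if the image of inertia at $p$ is finite. We know of no earlier result for non-abelian representations which starts from the rationality of a single representation. In this paper we prove one, assuming that the Frobenius polynomials do not grow too quickly.

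To state the growth condition, let $A\subseteq\F((t))$ be an $\F$-algebra with a fixed finite set of generators. For $a\in A$, write $\deg(a)$ for the least degree of a polynomial expressing $a$ in these generators, with $\deg(0):=0$. If $K\subseteq\F((t))$ is a function field in one variable over $\F$ and $a\in K$, set $H(a):=|\F|^{h(a)}$, where $h(a)$ is the degree of the polar divisor of $a$. We call a family of pairs $(a_\ell,b_\ell)$ in $\F((t))$, indexed by primes, \emph{moderately rational} if one of the following holds:
\begin{enumerate}[leftmargin=*,label={\rm(\Alph*)}]
\item all $a_\ell$ and $b_\ell$ lie in a finitely generated $\F$-algebra $A$ of dimension $d\geq1$, and their degrees are $o(\ell^{1/(2d)})$;
\item all $a_\ell$ and $b_\ell$ lie in a function field $K$, and $H(a_\ell),H(b_\ell)\ll\ell^{\theta}$ for some $\theta<\frac12$.
\end{enumerate}
The analogue of a bound of Weil type would be $a_\ell,b_\ell\in\F[t]$ with degrees $O(\log\ell)$, which is far more restrictive than (A). Condition (B) makes no assumption of integrality. We denote the cyclotomic character modulo $p$ by $\omega$.

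\begin{theorem}\label{GaloisTheorem}
Suppose that $p\geq5$ and that $\rho:G_\Q\to\GL_2(\cO)$ is continuous, odd, and unramified outside finitely many primes. Assume that its reduction $\rhobar$ modulo $t$ satisfies the following:
\begin{enumerate}[leftmargin=*,label={\rm(\roman*)}]
\item the restriction of $\rhobar$ to $G_{\Q(\zeta_p)}$ is absolutely irreducible;
\item the semisimplification of $\rhobar|_{G_{\Q_p}}$ is not a twist of $1\oplus1$ or of $1\oplus\omega$.
\end{enumerate}
If the pairs $(\tr\rho(\Frob_\ell),\det\rho(\Frob_\ell))$, for $\ell$ outside a finite set, are moderately rational, then $\rho$ has finite image.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item Apart from the residual condition (ii), nothing is assumed about $\rho$ at $p$.
\item We are not able to remove the growth condition, and we do not treat even representations or Serre's original question in characteristic zero.
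\end{enumerate}
\end{remarks}

The hypotheses on $p$ and $\rhobar$ are only used to show that $\rho$ occurs in the cohomology of modular curves, for which we rely on B\"ockle \cite{Bo} and on Emerton's manuscript \cite{Em}. The remaining results are independent of these references and hold for every $p$. Fix $N\in\N$ prime to $p$ and let
\[
\T:=\Z[T_\ell,S_\ell:\ell\nmid Np]
\]
be the abstract Hecke algebra. A \emph{$t$-adic eigensystem} of tame level $N$ is a homomorphism $\lambda:\T\to\cO$ which has an eigenvector in the $t$-adically completed cohomology of the modular curves of level $Np^\infty$; see Section \ref{sec:basic}. We call $\lambda$ \emph{constant} if it takes values in $\F$.

\begin{theorem}\label{RationalityTheorem}
If $\lambda$ is a $t$-adic eigensystem and the pairs $(\lambda(T_\ell),\lambda(S_\ell))$ for $\ell\nmid Np$ are moderately rational, then $\lambda$ is constant.
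\end{theorem}

Theorem \ref{RationalityTheorem} is a consequence of the fact that a non-constant eigensystem has many linearly independent eigenvalues. We have $\lambda(S_\ell)=\chi(\ell)$ for a continuous character $\chi$ of $(\Z/N\Z)^\times\times\Z_p^\times$, the \emph{central character} of $\lambda$. For $n$ prime to $Np$, set $a_n:=\lambda(T_n)$. Throughout the paper, the indices of $a_n$, $T_n$, and $\chi(n)$ are positive integers prime to $Np$.

\begin{theorem}\label{SturmTheorem}
Suppose that $\lambda$ is a non-constant $t$-adic eigensystem whose central character has finite order. Then there is a constant $C=C(\lambda)>0$ with the following properties.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For every $g\in\N$, every $a_n$ is congruent modulo $t^g$ to an $\F_p$-linear combination of the $a_m$ with $m\leq Cg^2$.
\item For all sufficiently large $x$, we have
\[
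\dim_\F\spn_\F\{a_n:n\leq x\}\geq C^{-1}\sqrt{x}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The closest precedent for Theorem \ref{SturmTheorem} is the work of Nicolas and Serre \cite{NS} on forms of level one modulo $2$. They showed by explicit recursions that the order of nilpotence of $\Delta^k$, for odd $k$, has size $\sqrt{k}$. For other primes, Medvedovsky \cite{Me} gave upper bounds for the order of nilpotence in terms of the weight, and Pan \cite{Pa} used completed cohomology to show that Hecke algebras act analytically. What we need goes in the opposite direction: a Hecke operator which vanishes at a deep level must have a very small eigenvalue. We derive this from the Artin--Rees property of an Iwasawa algebra.
\end{remark}

The paper is organized as follows. In Section \ref{sec:prelim}, we define $t$-adic eigensystems and collect the results that we need from the literature. In Section \ref{sec:level}, we compare the level of a modular curve with $t$-adic precision. We combine this with Sturm's theorem to prove Theorem \ref{SturmTheorem} in Section \ref{sec:sturm}, and we deduce Theorems \ref{GaloisTheorem} and \ref{RationalityTheorem} in Section \ref{sec:rational}.

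\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}\label{sec:basic}
Let $v$ be the $t$-adic valuation. The elements $T_n\in\T$ are defined by
\begin{equation}\label{eqn:Euler}
\sum_n T_nn^{-s}=\prod_{\ell\nmid Np}\left(1-T_\ell\ell^{-s}+\ell S_\ell\ell^{-2s}\right)^{-1}.
\end{equation}
Let $K^p$ be the principal congruence subgroup of level $N$ in $\prod_{\ell\neq p}\GL_2(\Z_\ell)$, and for $r\geq2$ put $K_r:=1+p^rM_2(\Z_p)$. For an open subgroup $U\subseteq K_2$, we have the open modular curve
\[
Y(U):=\GL_2(\Q)\backslash\big((\C\setminus\R)\times\GL_2(\mathbb{A}_f)\big)/K^pU.
\]
If $U$ is normal in $K_2$, then $Y(U)\to Y(K_2)$ is an unramified Galois covering with group $K_2/U$. The space
\[
\cH:=\varinjlim_r H^1(Y(K_r),\F)
\]
carries commuting actions of $\T$ and $K_2$. The $t$-adically completed cohomology is
\[
\varprojlim_g\varinjlim_r H^1(Y(K_r),\cO/t^g)=\cH[[t]].
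\]

\begin{definition}
A ring homomorphism $\lambda:\T\to\cO$ is a \emph{$t$-adic eigensystem} of tame level $N$ if there is a nonzero $\varphi\in\cH[[t]]$ with $T\varphi=\lambda(T)\varphi$ for all $T\in\T$.
\end{definition}

The group $(\Z/N\Z)^\times\times\Z_p^\times$ acts continuously on $\cH[[t]]$ through the center of $\GL_2(\mathbb{A}_f)$. We normalize this action so that the image of $\ell$ acts as $S_\ell$. The primes are dense in this group and $\cO\varphi$ is closed. Hence the group acts on $\varphi$ by a continuous character $\chi$ with values in $\cO^\times$, and $\chi(\ell)=\lambda(S_\ell)$.

Let $Z:=1+p^2\Z_p$ be the group of scalars in $K_2$, and set
\[
U_r:=ZK_r,\qquad Y_r:=Y(U_r).
\]
All roots of unity in $\cO$ lie in $\F$. Thus, if $\chi$ has finite order, then its order is prime to $p$ and $\varphi\in\cH^Z[[t]]$.

\begin{lemma}\label{lem:center}
We have $\cH^Z=\varinjlim_rH^1(Y_r,\F)$.
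\end{lemma}

\begin{proof}
The determinant identifies $\cH^0:=\varinjlim_rH^0(Y(K_r),\F)$ with the space of locally constant functions on $(\Z/N\Z)^\times\times\Z_p^\times$. An element $z\in Z$ acts on it by translation by $z^2$. Since $Z$ is torsion-free, this translation action is free, so $H^i(Z,\cH^0)=0$ for $i>0$. The claim now follows from the Hochschild--Serre sequence
\[
0\to H^1(Z,\cH^0)\to\varinjlim_rH^1(Y_r,\F)\to\cH^Z\to H^2(Z,\cH^0).\qedhere
\]
\end{proof}

\subsection{Work of Lazard}
The group $G:=K_2/Z$ is the principal congruence subgroup of level $p^2$ in $\PGL_2(\Z_p)$. It is a uniform pro-$p$ group of dimension three, and $G_r:=U_r/Z$ consists of the $p^{r-2}$th powers in $G$. Let $\Lambda:=\F[[G]]$ be the completed group algebra and $\m$ its augmentation ideal. We set $\m^k:=\Lambda$ for $k\leq0$.

\begin{theorem}[Lazard \cite{La}; see also {\cite[Chapter 7]{DDMS}}]\label{thm:Lazard}
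The ring $\Lambda$ is local and Noetherian, and $\bigoplus_k\m^k/\m^{k+1}$ is a commutative polynomial ring in three variables over $\F$.
\end{theorem}

The kernel $J_r$ of $\Lambda\to\F[G/G_r]$ is generated by the elements $\gamma^{p^{r-2}}-1=(\gamma-1)^{p^{r-2}}$ with $\gamma\in G$. Therefore
\begin{equation}\label{eqn:Jr}
J_r\subseteq\m^{p^{r-2}}.
\end{equation}
We also need the Artin--Rees property, a standard consequence of Theorem \ref{thm:Lazard}.

\begin{lemma}\label{lem:AR}
If $Q'\subseteq Q$ are finitely generated $\Lambda$-modules, then there exists $c\in\N$ such that $Q'\cap\m^kQ\subseteq\m^{k-c}Q'$ for all $k$.
\end{lemma}

\begin{proof}
Filter $Q'$ by the submodules $Q'\cap\m^kQ$. The associated graded module embeds into that of $Q$. By Theorem \ref{thm:Lazard} it is generated in degrees at most $c$ for some $c$. For $k\geq c$ this gives
\[
Q'\cap\m^kQ\subseteq\m^{k-c}Q'+(Q'\cap\m^{k+1}Q).
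\]
Iterating, we find that $Q'\cap\m^kQ$ lies in the closure of $\m^{k-c}Q'$ in $Q$. This submodule is finitely generated, hence compact, hence closed.
\end{proof}

\subsection{Work of B\"ockle and Emerton}
This subsection is only used for Theorem \ref{GaloisTheorem}. Let $p\geq5$, and let $\rhobar:G_\Q\to\GL_2(\F)$ be odd and satisfy (i) and (ii). It is modular by Khare and Wintenberger \cite{KW}. Let $\Sigma$ be a finite set of primes containing $p$ and the primes at which $\rhobar$ ramifies, and let $W$ be the ring of Witt vectors of $\F$. Take $N$ to be a sufficiently high power of the product of the primes in $\Sigma\setminus\{p\}$. We write $\widehat{H}^1_{\rhobar}$ for the direct summand at $\rhobar$ of the $p$-adic completion of $\varinjlim_rH^1(Y(K_r),W)$, and $\T_{\rhobar}$ for the completed Hecke algebra, which acts faithfully on it.

\begin{theorem}[B\"ockle \cite{Bo}, Emerton {\cite[Theorem 6.2.13 and \S7.3]{Em}}]\label{thm:BE}\leavevmode
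\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The ring $\T_{\rhobar}$ is the universal ring for deformations of $\rhobar$ unramified outside $\Sigma$. For $\ell\notin\Sigma$, the universal characteristic polynomial of $\Frob_\ell$ is $X^2-T_\ell X+\ell S_\ell$.
\item As a $\T_{\rhobar}$-module, $\widehat{H}^1_{\rhobar}$ is the $p$-adically completed tensor product of a nonzero orthonormalizable module with $\operatorname{Hom}_{W,\mathrm{cont}}(E,W)$. Here $E$ is a finitely generated $\T_{\rhobar}$-module without $p$-torsion.
\end{enumerate}
\end{theorem}

An orthonormalizable module is the completion of a free module at the maximal ideal. In Emerton's factorization it is the representation of $\GL_2(\Q_p)$, and the second factor collects the Galois representation and the local factors away from $p$.

\begin{lemma}\label{lem:occurs}
If $\rho:G_\Q\to\GL_2(\cO)$ is a deformation of $\rhobar$ unramified outside $\Sigma$, then
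\[
\lambda(T_\ell):=\tr\rho(\Frob_\ell),\qquad\lambda(S_\ell):=\ell^{-1}\det\rho(\Frob_\ell)
\]
defines a $t$-adic eigensystem of tame level $N$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BE} (1), $\lambda$ extends to a local homomorphism $\T_{\rhobar}\to\cO$. The module $E$ is faithful, because $\widehat{H}^1_{\rhobar}$ is. Since $E$ is finitely generated, Nakayama's lemma gives $E\otimes_{\T_{\rhobar},\lambda}\F((t))\neq0$. Choosing a nonzero linear form on this space and clearing denominators, we obtain a nonzero $\T_{\rhobar}$-linear map $E/pE\to\cO$. It is automatically continuous. Its coefficients with respect to $t$ thus define an eigenvector for $\lambda$ in $E^\vee[[t]]$, where $E^\vee$ is the continuous $\F$-dual of $E/pE$.

By Theorem \ref{thm:BE} (2), the module $\widehat{H}^1_{\rhobar}/p$ is a nonempty direct sum of copies of $E^\vee$. It is also a direct summand of $\cH$, because open curves have no cohomology in degree two. Hence $E^\vee[[t]]$ embeds into $\cH[[t]]$, compatibly with $\T$.
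\end{proof}

\section{Level and $t$-adic precision}\label{sec:level}

In this section we show that an eigensystem is already visible modulo $t^g$ on a curve $Y_r$ with $p^r\ll g$.

\begin{proposition}\label{prop:precision}
Let $\lambda$ be a non-constant $t$-adic eigensystem whose central character has finite order. Then there exist $c_1,c_2\in\N$ such that, for all $r\geq2$ and all $T\in\T$ which annihilate $H^1(Y_r,\F)$, we have
\[
v(\lambda(T))\geq\frac{p^{r-2}-c_1}{c_2}.
\]
\end{proposition}

Following Calegari and Emerton \cite{CE}, we work with the completed homology
\[
M:=\varprojlim_rH_1(Y_r,\F).
\]
By Lemma \ref{lem:center} it is the $\F$-dual of $\cH^Z$. It is a compact $\Lambda$-module, and $\T$ acts on it $\Lambda$-linearly by transposition.

\begin{lemma}\label{lem:homology}
The $\Lambda$-module $M$ is finitely generated. Moreover, there exists $c_1\in\N$ such that, for all $r\geq 2$, every $T\in\T$ which annihilates $H^1(Y_r,\F)$ satisfies
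\[
TM\subseteq\m^{p^{r-2}-c_1}M.
\]
\end{lemma}

\begin{proof}
The surface $Y_2=Y(K_2)$ deformation retracts onto a finite graph, say with $\alpha$ edges and $\beta$ vertices. Lifting this graph to the coverings $Y_r$ gives compatible identifications
\[
H_1(Y_r,\F)=\ker\left((\Lambda/J_r)^\alpha\to(\Lambda/J_r)^\beta\right),\qquad M=\ker\left(\Lambda^\alpha\to\Lambda^\beta\right).
\]
Thus $M$ is finitely generated, since $\Lambda$ is Noetherian. If $T$ annihilates $H^1(Y_r,\F)$, then $TM$ lies in the kernel of $M\to H_1(Y_r,\F)$, which is $M\cap J_r\Lambda^\alpha$. The claim follows from \eqref{eqn:Jr} and Lemma \ref{lem:AR}, applied to $M\subseteq\Lambda^\alpha$.
\end{proof}

We next use the eigenvector to pass from $M$ to a module on which $\T$ acts through $\lambda$.

\begin{lemma}\label{lem:module}
Let $\lambda$ be as in Proposition \ref{prop:precision}. Then there exist a nonzero finitely generated $\Lambda$-module $P$ with a commuting torsion-free action of $\cO$, and a $\Lambda$-linear map $\Phi:M\to P$, such that $P=\cO\,\Phi(M)$ and
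\[
\Phi(Ty)=\lambda(T)\Phi(y)\qquad(T\in\T,\ y\in M).
\]
\end{lemma}

\begin{proof}
We view the eigenvector $\varphi\in\cH^Z[[t]]$ as a nonzero continuous $\F$-linear map $M\to\cO$ satisfying $\varphi(Ty)=\lambda(T)\varphi(y)$. Let $\mathcal{C}$ be the space of continuous functions $G\to\cO$, with the topology of uniform convergence. It is a torsion-free $\cO$-module, and right translation gives a commuting action of $\Lambda$. Define
\[
\Phi:M\to\mathcal{C},\qquad\Phi(y)(\gamma):=\varphi(\gamma y),
\]
and put $P:=\cO\,\Phi(M)$. The map $\Phi$ is nonzero and $\Lambda$-linear, and it has the stated compatibility with $\T$. It is continuous, because modulo any power of $t$ it factors through some $H_1(Y_r,\F)$.

It remains to show that $P$ is finitely generated over $\Lambda$. Choose $a\in\lambda(\T)\setminus\F$, let $u:=a-a(0)$, and set $e:=v(u)$, so that $1\leq e<\infty$. The $\F$-vector space $\Phi(M)$ is stable under $a$, and hence under $\F[u]$. Being compact, it is stable under $\F[[u]]$. Since $\cO=\bigoplus_{i=0}^{e-1}t^i\,\F[[u]]$, we obtain
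\[
P=\sum_{i=0}^{e-1}t^i\,\Phi(M).
\]
This is finitely generated by Lemma \ref{lem:homology}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:precision}]
Let $P$ be as in Lemma \ref{lem:module}. Lemma \ref{lem:AR}, applied to $tP\subseteq P$, gives $c_2\in\N$ with $tP\cap\m^kP\subseteq t\,\m^{k-c_2}P$ for all $k$. Multiplication by $t$ is injective on $P$, so for $y\in P$ we have
\begin{equation}\label{eqn:divide}
ty\in\m^kP\quad\Longrightarrow\quad y\in\m^{k-c_2}P.
\end{equation}

Now suppose that $T$ annihilates $H^1(Y_r,\F)$. We may assume that $s:=v(\lambda(T))$ is finite. Applying $\Phi$ to the inclusion in Lemma \ref{lem:homology} and taking $\cO$-spans yields
\[
t^sP=\lambda(T)P\subseteq\m^{p^{r-2}-c_1}P.
\]
Using \eqref{eqn:divide} $s$ times, we conclude that
\[
P\subseteq\m^{p^{r-2}-c_1-sc_2}P.
\]
By Nakayama's lemma $P\neq\m P$, so the last exponent is not positive. This is the claim.
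\end{proof}

\section{Duality and the proof of Theorem \ref{SturmTheorem}}\label{sec:sturm}

We now produce Hecke operators to which Proposition \ref{prop:precision} applies. For this we use the duality between Hecke algebras and modular forms, in the same way as Agashe and Stein \cite{AS}, together with the following theorem.

\begin{theorem}[Sturm \cite{St}]\label{thm:Sturm}
Let $\Gamma\subseteq\SL_2(\Z)$ be a congruence subgroup, and let $f=\sum_{j\geq0}c(j)q^j\in M_k(\Gamma)$ have integer coefficients. If $p\mid c(j)$ for all $j\leq\frac{k}{12}[\SL_2(\Z):\Gamma]$, then $p\mid c(j)$ for all $j$.
\end{theorem}

For $r\geq2$, set
\[
\Gamma_r:=\Gamma_0\!\left(N^4p^{2r+2}\right)\cap\Gamma_1\!\left(Np^2\right),\qquad B_r:=\frac16[\SL_2(\Z):\Gamma_r].
\]
Then $B_r\ll_{N,p}p^{2r}$.

\begin{lemma}\label{lem:relations}
For all $r\geq2$ and all $n$, there exist integers $\kappa_m$ such that $T_n-\sum_{m\leq B_r}\kappa_mT_m$ annihilates $H^1(Y_r,\F)$.
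\end{lemma}

\begin{proof}
Let $\T_r$ be the image of $\T$ in the endomorphism ring of the free abelian group $H^1(Y_r,\Z)$. By the Eichler--Shimura isomorphism, $\T_r\otimes\C$ is a product of copies of $\C$. Each homomorphism $\psi:\T_r\to\C$ belongs to a cuspidal or Eisenstein automorphic representation of weight two having a vector fixed by $K^pU_r$. The conductor of this representation divides $(Np^r)^2$. Since $Z\subseteq U_r$, the conductor of its central character divides $Np^2$. Removing the Euler factors at the primes dividing $Np$ multiplies the level by a divisor of $(Np)^2$. Therefore
\begin{equation}\label{eqn:eigenform}
\sum_{(n,Np)=1}\psi(T_n)q^n\in M_2(\Gamma_r).
\end{equation}
This includes the eigenvalues $\psi(T_\ell)=1+\ell$ of $E_2$, because an Euler factor has been removed.

Let $\mu:\T_r/p\T_r\to\F_p$ be a linear form which vanishes on the $T_m$ with $m\leq B_r$. As $\T_r$ is a free $\Z$-module, $\mu$ lifts to a linear form $\widetilde{\mu}:\T_r\to\Z$. The lift is a complex linear combination of the homomorphisms $\psi$. By \eqref{eqn:eigenform}, the series $\sum_n\widetilde{\mu}(T_n)q^n$ lies in $M_2(\Gamma_r)$, and it has integer coefficients. Theorem \ref{thm:Sturm} shows that $\mu(T_n)=0$ for all $n$.

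It follows that, in $\T_r/p\T_r$, every $T_n$ lies in the span of the $T_m$ with $m\leq B_r$. This proves the lemma, since $H^1(Y_r,\F)=H^1(Y_r,\Z)\otimes\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SturmTheorem}]
(1) Given $g$, let $r\geq2$ be minimal with $p^{r-2}\geq c_1+c_2g$. Then $B_r\leq C_0g^2$ with $C_0$ depending only on $\lambda$. Applying Proposition \ref{prop:precision} to the operator in Lemma \ref{lem:relations} gives
\[
a_n\equiv\sum_{m\leq B_r}\kappa_ma_m\pmod{t^g}.
\]

\noindent
(2) Let $R$ be the $\F$-span of all $a_n$. By \eqref{eqn:Euler}, we have $a_1=1$ and
\[
a_ma_n=\sum_{j\mid(m,n)}j\,\chi(j)\,a_{mn/j^2}.
\]
Since $\chi$ takes values in $\F$, the space $R$ is a ring containing $\lambda(\T)$. As $\lambda$ is not constant, $R$ contains an element $u$ with $1\leq e:=v(u)<\infty$. The powers $u^i$ with $0\leq i<g/e$ are linearly independent modulo $t^g$, so the image of $R$ in $\cO/t^g$ has dimension at least $g/e$. By (1), this image is spanned by the $a_m$ with $m\leq C_0g^2$. We take $g=\lfloor\sqrt{x/C_0}\rfloor$ and choose $C\geq C_0$ sufficiently large.
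\end{proof}

\section{Rationality and the proofs of Theorems \ref{GaloisTheorem} and \ref{RationalityTheorem}}\label{sec:rational}

\subsection{Linear spans of eigenvalues}
For a $t$-adic eigensystem $\lambda$ with central character $\chi$, define
\[
V(x):=\spn_\F\{a_n,\ \chi(n):n\leq x\}.
\]
We first show that rationality makes this space small.

\begin{lemma}\label{lem:small}
If the pairs $(a_\ell,\chi(\ell))$ are moderately rational, then $\dim_\F V(x)=o(\sqrt{x})$.
\end{lemma}

\begin{proof}
Write $n=\ell_1\cdots\ell_s$ as a product of primes, so that $s\leq\log_2x$ for $n\leq x$. By \eqref{eqn:Euler}, both $a_n$ and $\chi(n)$ are $\F_p$-linear combinations of products
\begin{equation}\label{eqn:products}
z_1\cdots z_s,\qquad z_i\in\{1,a_{\ell_i},\chi(\ell_i)\}.
\end{equation}

Suppose that (A) holds, and put $\delta:=1/(2d)$. Given $\varepsilon>0$, choose $L$ with $L^\delta\geq2$ such that $a_\ell$ and $\chi(\ell)$ have degree at most $\varepsilon\ell^\delta$ for $\ell>L$. A sum of numbers which are all at least $2$ does not exceed their product. Hence \eqref{eqn:products} has degree at most $\varepsilon x^\delta+O_\varepsilon(\log x)$. The elements of $A$ of degree at most $D$ form a space of dimension $O(D^d)$, with a constant depending only on $A$ and its generators. For large $x$ we obtain $\dim_\F V(x)\ll\varepsilon^d\sqrt{x}$, and $\varepsilon$ was arbitrary.

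Suppose that (B) holds, where we may assume that $\theta>0$. Every pole of \eqref{eqn:products} is then a place of $K$ of degree at most $D:=\theta\log_{|\F|}x+O(1)$, and its order is at most $\sum_ih(z_i)\ll\log x$. The sum of the degrees of all places of degree at most $D$ is $O(|\F|^D)=O(x^\theta)$. Thus $V(x)$ lies in the Riemann--Roch space of a divisor of degree $O(x^\theta\log x)$. This gives the claim, as $\theta<\frac12$.
\end{proof}

Theorem \ref{SturmTheorem} bounds $V(x)$ from below when $\chi$ has finite order. The other case is elementary.

\begin{lemma}\label{lem:character}
If $\chi$ has infinite order, then $\dim_\F V(x)\gg x$.
\end{lemma}

\begin{proof}
The subgroup $Z=1+p^2\Z_p$ of $(\Z/N\Z)^\times\times\Z_p^\times$ has finite index and is topologically generated by $z:=1+p^2$. Therefore $\chi(z)=1+u$ with $u\in t\cO$ nonzero. For $s\in\N$, we have $\chi(z^{p^s})=1+u^{p^s}$, so $\chi(n)$ modulo $u^{p^s}$ depends only on $n$ modulo $Np^{s+2}$. Modulo $u^{p^s}$, the values $\chi(n)$ with $n\leq Np^{s+2}$ thus include all powers of $1+u$. These span the same space as $1,u,\dots,u^{p^s-1}$, and so $\dim_\F V(Np^{s+2})\geq p^s$.
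\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{RationalityTheorem}]
By Lemma \ref{lem:small}, we have $\dim_\F V(x)=o(\sqrt{x})$. Lemma \ref{lem:character} then shows that $\chi$ has finite order. If $\lambda$ were not constant, then Theorem \ref{SturmTheorem} (2) would give $\dim_\F V(x)\gg\sqrt{x}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GaloisTheorem}]
Let $\Sigma$ be a finite set containing $p$, the primes at which $\rho$ ramifies, and the primes excluded in the hypothesis of rationality. Lemma \ref{lem:occurs} attaches a $t$-adic eigensystem $\lambda$ to $\rho$. Multiplication by $\ell^{-1}\in\F_p^\times$ changes neither degrees nor heights, so the pairs $(\lambda(T_\ell),\lambda(S_\ell))$ are moderately rational. By Theorem \ref{RationalityTheorem}, $\lambda$ is constant.

Consequently $\rho(\Frob_\ell)$ and $\rhobar(\Frob_\ell)$ have the same characteristic polynomial for all $\ell\notin\Sigma$. By continuity and Chebotarev's theorem, the same is true for every element of $G_\Q$. Since $\rhobar$ is absolutely irreducible, the Brauer--Nesbitt theorem gives $\rho\otimes_\cO\F((t))\cong\rhobar\otimes_\F\F((t))$. Hence $\rho$ has finite image.
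\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agashe and W. Stein, appendix to J.-C. Lario and R. Schoof, \emph{Some computations with Hecke rings and deformation rings}, Experiment. Math. \textbf{11} (2002), 303--311.

\bibitem{Bo} G. B\"ockle, \emph{On the density of modular points in universal deformation spaces}, Amer. J. Math. \textbf{123} (2001), 985--1007.

\bibitem{CE} F. Calegari and M. Emerton, \emph{Completed cohomology---a survey}, in Non-abelian fundamental groups and Iwasawa theory, London Math. Soc. Lecture Note Ser. \textbf{393}, Cambridge Univ. Press, 2012, 239--257.

\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge Univ. Press, 1999.

\bibitem{Em} M. Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\GL_{2/\Q}$}, manuscript, 2011.

\bibitem{He} G. Henniart, \emph{Repr\'esentations $\ell$-adiques ab\'eliennes}, in S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Progr. Math. \textbf{22}, Birkh\"auser, 1982, 107--126.

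\bibitem{KLR} C. Khare, M. Larsen, and R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005), 709--734.

\bibitem{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I), (II)}, Invent. Math. \textbf{178} (2009), 485--504 and 505--586.

\bibitem{La} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{26} (1965).

\bibitem{Lu} Y. Luo, \emph{On Boston's unramified conjecture for $\GL_2$ and McLeman's $(3,3)$-conjecture}, arXiv:2609.37252.

\bibitem{Me} A. Medvedovsky, \emph{Nilpotence order growth of recursion operators in characteristic $p$}, Algebra Number Theory \textbf{12} (2018), 693--722.

\bibitem{MP} M. Mend\`es France and A. van der Poorten, \emph{Automata and the arithmetic of formal Laurent series}, Acta Arith. \textbf{46} (1986), 211--214.

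\bibitem{NS} J.-L. Nicolas and J.-P. Serre, \emph{Formes modulaires modulo $2$: l'ordre de nilpotence des op\'erateurs de Hecke}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 343--348.

\bibitem{Pa} L. Pan, \emph{A note on some $p$-adic analytic Hecke actions}, preprint, 2020.

\bibitem{Se} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{St} J. Sturm, \emph{On the congruence of modular forms}, in Number theory (New York, 1984--1985), Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

\bibitem{Wa} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. \textbf{63} (1981), 97--127.

\end{thebibliography}

\end{document}
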